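\documentclass[prl,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\eqn}[1]{Eq.~(\ref{#1})}
\newcommand{\eF}{\varepsilon_F}
\begin{document}

\title{Shear Viscosity of a Unitary Fermi Gas in the Low-Temperature Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact leading low-temperature behavior of the shear viscosity of the unitary Fermi gas, without analytic continuation or a model spectral function. In terms of the Bertsch parameter $\xi$ and the curvature $\gamma$ of the phonon branch,
$\eta/s\simeq1.074(2)\times10^{-5}\,\xi^5(\eF/T)^8/[1+91.2\,\Theta(\gamma)\gamma^2\xi^{-3/2}]$.
The result holds for both signs of $\gamma$ and follows from matching upper and lower bounds in phonon kinetic theory. The accepted four-phonon viscosity is too large by a factor of two. We also obtain the limit for any equation of state. The minimum of $\eta/s$ lies outside the range of the calculation and is not determined here.
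\end{abstract}

\maketitle

A two-component Fermi gas with infinite scattering length and zero interaction range has no scale other than its density $n$ and temperature $T$. The ratio of shear viscosity $\eta$ to entropy density $s$ of this unitary Fermi gas (UFG) is therefore a universal function of $T/\eF$, where $\eF$ is the Fermi energy. This function has been studied intensively since Kovtun, Son, and Starinets proposed the bound $\eta/s\geqslant1/4\pi$~\cite{KSS}. (We set $\hbar=k_B=m=1$.)

Wlaz\l{}owski, Magierski, and Drut~\cite{WMD} computed $\eta$ by quantum Monte Carlo (QMC). They found a minimum $\eta/s\approx0.2$, with an upper estimate of $0.45$. That work and its sequel~\cite{WMBR} require analytic continuation and assume a spectral function without narrow structure. $T$-matrix theory~\cite{Enss} gives a higher minimum, and an analysis of expansion experiments gives $0.50\pm0.10$~\cite{BHS}. Controlled results for the static viscosity are confined to the two ends of the temperature axis, and the high-temperature limit is well established~\cite{BruunSmith}.

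The low-temperature limit has remained unsettled. There the viscosity is carried by phonons, with dispersion
\begin{equation}
E_k=ck\left[1+\gamma k^2/8c^2+\dots\right].
\end{equation}
Landau and Khalatnikov~\cite{LK} found $\eta\propto T^{-5}$ from $2\leftrightarrow2$ collisions. Rupak and Sch\"afer~\cite{RS} estimated the coefficient for the UFG by a variational method with numerical integration, and Ref.~\cite{WMD} uses their curve. If $\gamma>0$, small-angle $1\leftrightarrow2$ collisions give the same power of $T$~\cite{Maris,Benin}. Mannarelli, Manuel, and Tolos~\cite{MMT} evaluated these for the UFG. References~\cite{RS,MMT} each give a variational lower bound for one mechanism taken alone. The sign of $\gamma$ is itself in dispute: the random-phase approximation gives $\gamma\approx0.08$~\cite{KCS16}, whereas Bragg spectroscopy suggests a negative value~\cite{Biss,CastinComment}.

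Here we obtain the limit itself. Let $u=d\ln c/d\ln n$ and $w=du/d\ln n$ at $T=0$. For a Galilean superfluid whose only gapless mode is the phonon, with $\gamma\neq0$ and $u\neq-1$, we show that as $T\to0$
\begin{align}
\eta&\simeq\frac{2\pi^2T^4}{225c^3}\,\tau,\label{eq:eta}\\
\frac1\tau&=\frac{45\,J\,T^9}{8\pi^7n^2c^{10}}
+\Theta(\gamma)\frac{405\,I\,(1+u)^2\gamma^2T^9}{2048\pi^5nc^{13}}.\label{eq:tau}
\end{align}
Here $\Theta$ is the step function and
\begin{equation}
I=69120\{140[\zeta(5)\zeta(8)+\zeta(6)\zeta(7)]-143\zeta(13)\},\label{eq:I}
\end{equation}
which equals $1.01165\times10^7$. The coefficient $J(u,w)$ is an explicit thermal integral of a rational function. For the UFG, $u=1/3$, $w=0$, and
\begin{equation}
J=1.201(2)\times10^4.\label{eq:J}
\end{equation}
Inserting $c^2=2\xi\eF/3$ and $s=2\pi^2T^3/45c^3$ gives
\begin{equation}
\frac{\eta}{s}\simeq\frac{1.074(2)\times10^{-5}\,\xi^5}{1+91.2(2)\,\Theta(\gamma)\gamma^2\xi^{-3/2}}\left(\frac{\eF}{T}\right)^8.\label{eq:main}
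\end{equation}
The derivation is at the level of effective field theory and the phonon Boltzmann equation, both of which are controlled as $T\to0$. The quoted errors come from bounding the remainder of a convergent series.

We now set $c=1$. A shear perturbation changes the Bose distribution $f$ by an amount proportional to $f(1+f)\chi(k)Y_{ij}$, where $Y_{ij}=\hat k_i\hat k_j-\delta_{ij}/3$. The linearized Boltzmann equation is equivalent to
\begin{align}
\eta&=\frac1{10T}\max_\chi\left\{2\avg{k,\chi}-C[\chi]\right\},\label{eq:var}\\
\avg{\chi,\chi'}&=\frac23\int\frac{d^3k}{(2\pi)^3}f(1+f)\chi\chi'.\nonumber
\end{align}
Each collision contributes to $C$ its equilibrium rate times $\Delta^2=\Delta_{ij}\Delta_{ij}$. The tensor $\Delta_{ij}=\sum\pm\chi Y_{ij}$ is the difference between the incoming and outgoing phonons. The two relevant terms are
\begin{align}
C_3&=\frac12\int d\Phi\,|\mathcal M_3|^2f_1f_2(1+f_k)\,\Delta^2,\\
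C_4&=\frac18\int d\Phi\,|\mathcal M|^2f_0f_1(1+f_2)(1+f_3)\,\Delta^2.\label{eq:C4}
\end{align}
The measure $d\Phi$ contains $d^3k/[(2\pi)^32E_k]$ for each phonon and $(2\pi)^4\delta^4$ for energy and momentum. In $C_4$, each identical pair supplies a factor $1/2$, and a third factor $1/2$ counts a collision and its inverse only once. Any trial function in \eqn{eq:var} gives a lower bound on $\eta$. Discarding any nonnegative part of $C$ gives an upper bound.

The fastest collisions are nearly collinear, with angles of order $T$. Their rate is of order $T^5$ for $\gamma>0$ and $T^7$ for $\gamma<0$~\cite{KCS17}. They equilibrate the phonons moving in each direction~\cite{LK,Maris,Benin}. The trial functions used below relax at the much lower rate $T^9$. As $T\to0$, the maximizing function must therefore obey $\sum\pm\chi=0$ in every collinear collision.

For $\gamma>0$ this condition reads $\chi(k_1)+\chi(k_2)=\chi(k_1+k_2)$, so that $\chi=\alpha k$. For $\gamma<0$ the fast collisions also conserve phonon number, and $\chi=\alpha k+\beta$. The remaining components of $\chi$, including very soft phonons, contribute at most $O(T^{-3}|\ln T|)$ to $\eta$~\cite{Supp}.

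Consider first the decay $k\to k_1+k_2$ for $\gamma>0$. Energy conservation fixes the opening angle, $\theta^2=3\gamma k^2/4$. The products make angles $\theta_1=k_2\theta/k$ and $\theta_2=k_1\theta/k$ with the parent. The tensor $\Delta_{ij}$ splits into orthogonal parts of helicity $0$, $1$, and $2$ about $\bm k$. The last part gives
\begin{equation}
\Delta^2\geqslant\tfrac12(\chi_1\theta_1^2+\chi_2\theta_2^2)^2
\;\xrightarrow{\ \chi\to k\ }\;\tfrac{9}{32}\gamma^2(k_1k_2k)^2.\label{eq:hel}
\end{equation}
The helicity-0 part is $[\chi_1+\chi_2-\chi_k-\frac32(\chi_1\theta_1^2+\chi_2\theta_2^2)]Y_{ij}$. For $\chi=k$ the bracket equals $-\frac34\gamma k_1k_2k$, and it cancels for $\chi=k-\gamma k^3/4$~\cite{MMT}. The helicity-1 part is then of higher order by momentum conservation, so this function saturates \eqn{eq:hel}. With $|\mathcal M_3|^2=4(1+u)^2(k_1k_2k)^2/n$, we obtain
\begin{equation}
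C_3=\frac{9(1+u)^2\gamma^2I\,T^{14}}{512\pi^3n}.\label{eq:C3}
\end{equation}
The integral $I$ is evaluated in Ref.~\cite{Supp}.

For $2\leftrightarrow2$ collisions at finite angles the dispersion can be taken to be linear. Let the four-momenta $K_a=(\omega_a,\bm k_a)$, $a=0,\dots,3$, all be incoming, so that two frequencies are negative. For $i=1,2,3$ define $s_i=(K_0+K_i)^2$ and $x_i=\omega_0+\omega_i$, and put
\begin{gather}
N=\tfrac14\textstyle\sum s_i^2,\quad L=\sum x_i^2s_i,\quad \Omega=\omega_0\omega_1\omega_2\omega_3,\nonumber\\
R=s_1s_2s_3,\quad Q=x_1^2s_2s_3+x_2^2s_3s_1+x_3^2s_1s_2.
\end{gather}
With $h=R/Q$, the tree amplitude and the weight for $\chi=k$ take the form~\cite{Supp}
\begin{equation}
n\mathcal M=N-\lambda L+\Omega(B-A/h),\qquad \Delta^2=\frac{Q}{2\Omega},\label{eq:M}
\end{equation}
where $\lambda=1+u$, $A=4\lambda^2$, and $B=8\lambda^2+6\lambda-2w$.

The variable $h$ is the key to the calculation. It runs from $0$ (collinear phonons) to $1$ (coplanar phonons). At fixed energies it is distributed as $dh/(2\sqrt{1-h})$, independently of the ratios $s_i/s_j$. All angular integrals can then be done exactly~\cite{Supp}, with the result
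\begin{equation}
C_4[k]=\frac{J\,T^{14}}{2\pi^5n^2}.\label{eq:C4k}
\end{equation}
Each $s_i$ is proportional to $h$, so $\mathcal M^2\sim h^{-2}$ and $\Delta^2\sim h^2$ at small angles. The region $h<h_*$ thus contributes only a fraction $O(h_*)$ of \eqn{eq:C4k}.

For $\gamma<0$ we must also treat $\chi=1$. Label its tensor by $0$, and that of $\chi=k$ by $1$. At small $h$~\cite{Supp},
\begin{equation}
\Delta_0^2=-\frac{2(x_2^2s_3+x_3^2s_2)}{\Omega}+O(h^2),\quad
\Delta_0\!\cdot\!\Delta_1=O(h^2),\label{eq:D0}
\end{equation}
where legs $0$ and $1$ are the initial phonons. The first term is positive and of order $h$. Restrict $C_4$ to $h>h_*$ and write it as $\alpha^2C_{11}+2\alpha\beta C_{10}+\beta^2C_{00}$. Then $C_{11}$ and $C_{10}$ have finite limits as $h_*\to0$, while $C_{00}$ grows as $\ln(1/h_*)$. Maximizing \eqn{eq:var} over $\alpha$ and $\beta$ gives the value at $\beta=0$, multiplied by $1+O(1/|\ln h_*|)$.

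We can now bound $\eta$ from both sides. For the upper bound, keep only the collinear constraint, the helicity-2 part of $C_3$, and the part of $C_4$ with $h>h_*$. Let $T\to0$ and then $h_*\to0$. For either sign of $\gamma$, this bounds $\eta$ asymptotically by
\begin{equation}
\frac{\avg{k,k}^2}{10T\,(C_4[k]+\Theta(\gamma)C_3)},\qquad \avg{k,k}=\frac{4\pi^2T^5}{45}.\label{eq:bound}
\end{equation}
For the lower bound, use $\chi\propto k-\Theta(\gamma)\gamma k^3/4$. All collisions other than those already counted are of higher order for this function~\cite{Supp}, and \eqn{eq:bound} is attained. This establishes Eqs.~(\ref{eq:eta}) and (\ref{eq:tau}).

For $\gamma<0$, dispersion cuts off the logarithm at $h_*\sim|\gamma|T^2$. The limit is then independent of $\gamma$, and it is approached with a relative correction $O(1/|\ln T|)$. Five-phonon collisions~\cite{CT} add to $C_{00}$ and reduce this correction further.

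The two terms of \eqn{eq:tau} can be checked separately against earlier work. The second term alone gives $\eta=2.097\times10^{-7}nc^6/[(\gamma/8c^2)^2(1+u)^2T^5]$. This reproduces the coefficient $2.1\times10^{-7}$ of Ref.~\cite{MMT}, and only its closed form is new.

The first term alone gives $\eta=4.71\times10^{-6}\xi^5\eF^8/c^3T^5$, whereas Ref.~\cite{RS} reports $9.3\times10^{-6}$. The discrepancy has a definite origin. In Ref.~\cite{RS} the factor $1/2$ for identical final phonons is included in the amplitude, and so it is squared in the rate. Indeed, Eq.~(28) of the arXiv version is exactly half of our \eqn{eq:ex}, and the collision integral there has no further symmetry factor. Halving the published coefficient gives $4.65\times10^{-6}$, within $1.5\%$ of ours. This is comparable to the rounding and the $1\%$ numerical stability quoted there, and it provides an independent check on $J$. The value of $\eta/s$ in Ref.~\cite{RS} also uses a phonon entropy $11/4$ times the one above.

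For $\xi\approx0.37$~\cite{Ku}, \eqn{eq:main} becomes
\begin{equation}
\frac\eta s\simeq\frac{7.45\times10^{-8}}{1+405\,\Theta(\gamma)\gamma^2}\left(\frac{\eF}{T}\right)^8 .
\end{equation}
If $\gamma<0$, the limiting viscosity is fixed by $\xi$ alone. If $\gamma\approx0.08$, neither mechanism is negligible. The three-phonon formula then overestimates $\eta$ by about $40\%$, and the formula of Ref.~\cite{RS} overestimates it by a factor of $7$.

Away from unitarity only $J$ needs to be recomputed. The same integrals give
\begin{multline}
10^{-3}J=3.66+13.9u+27.7u^2+9.58u^3+22.6u^4\\
-(0.96-5.88u+19.4u^2)w+6.46w^2,\label{eq:Jgen}
\end{multline}
to better than $1\%$ for $u\geqslant0$. Equations~(\ref{eq:eta}), (\ref{eq:tau}), and (\ref{eq:Jgen}) thus apply across the BCS-BEC crossover and to superfluid $^4$He.

Because a single mode survives, the low-frequency spectral function is $\eta(\omega)=\eta/(1+\omega^2\tau^2)$. This peak adds the constant $T\eta/\tau=2\pi^2T^5/225c^3$ to the imaginary-time stress correlator, whatever the value of $\tau$. As for any narrow transport peak~\cite{Teaney}, imaginary-time data are then insensitive to $\eta$. The smoothness assumed in Refs.~\cite{WMD,WMBR} must fail at sufficiently low temperature.

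In summary, we have obtained the exact leading behavior of the viscosity of the UFG as $T\to0$, for either sign of the phonon curvature. It replaces two separate variational estimates and corrects one of them by a factor of two. The result is asymptotic and requires $T\ll0.02\,\eF$. It does not reach the temperatures simulated in Ref.~\cite{WMD}, and it does not improve the estimates of the minimum of $\eta/s$ near the superfluid transition.

\newpage
\begin{center}
{\bf Supplemental material for:}\\
{\bf ``Shear Viscosity of a Unitary Fermi Gas in the Low-Temperature Limit''}
\end{center}
\begin{small}\noindent
We derive the four-phonon amplitude, evaluate the collision integrals, and estimate the neglected terms.
\end{small}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Amplitude \& angular integration}

The leading effective Lagrangian is the zero-temperature pressure $\mathcal P(\mu+\dot\vartheta-\frac12(\nabla\vartheta)^2)$~\cite{SonWingate}. For $c=1$ its derivatives are $\mathcal P'=\mathcal P''=n$, $\mathcal P'''=n(1-2u)$, and $\mathcal P''''=n[(1-2u)(1-4u)-2w]$. Setting $\vartheta=\phi/\sqrt n$ and $D=\dot\phi^2-(\nabla\phi)^2$, we find
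\begin{multline}
\mathcal L=\frac D2+\frac1{\sqrt n}\Big(\frac{\dot\phi D}2-\frac{\lambda\dot\phi^3}3\Big)\\
+\frac1n\Big(\frac{8\lambda^2-10\lambda-2w}{24}\dot\phi^4-\frac u2\dot\phi^2D+\frac{D^2}8\Big).
\end{multline}
The cubic vertex gives $\mathcal M_3$. Exchange in channel $1$ gives
\begin{equation}
n\mathcal M_1=-\frac{x_1^2}{s_1}(2\lambda\omega_0\omega_1-s_1)(2\lambda\omega_2\omega_3-s_1).\label{eq:ex}
\end{equation}
Let $\sigma=\sum x_i^2$. Conservation of energy and momentum implies
\begin{gather}
\textstyle\sum s_i=0,\qquad \omega_0\omega_1+\omega_2\omega_3=x_1^2-\sigma/2,\nonumber\\
\textstyle\sum x_i^2(x_i^2-\sigma/2)=8\Omega .
\end{gather}
The three exchange terms therefore sum to $-A\Omega/h+16\lambda\Omega-L$. The quartic vertex contributes $(8\lambda^2-10\lambda-2w)\Omega-uL+N$. Their sum is \eqn{eq:M}.

For $\chi=k$ we have $\Delta_{ij}=\sum_ak_{ai}k_{aj}/\omega_a$. Using $\sum K_a=0$,
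\begin{equation}
\Delta_1^2=\sum_{a,b}\frac{(K_a\!\cdot\!K_b)^2}{\omega_a\omega_b}
=\frac{\sum s_i^2(x_i^2-\sigma/2)}{2\Omega}=\frac Q{2\Omega}.
\end{equation}
For $\chi=1$, let $\epsilon_a=\mathrm{sgn}\,\omega_a$, and let $\rho_{ab}=K_a\!\cdot\!K_b/\omega_a\omega_b=O(h)$ be one minus the cosine of the angle between two phonons. Since $\sum\epsilon_a=\sum\omega_a=\sum_b\omega_b\rho_{ab}=0$,
\[
\Delta_0^2=\sum\epsilon_a\epsilon_b(\rho_{ab}^2-2\rho_{ab}),\quad
\Delta_0\!\cdot\!\Delta_1=\sum\epsilon_a\omega_b\rho_{ab}^2 .
\]
Also $\sum\epsilon_a\epsilon_b\rho_{ab}=(x_2^2s_3+x_3^2s_2)/\Omega$, which gives \eqn{eq:D0}.

By symmetry we may take phonon $0$ to be the softest and multiply by $4$. The energies are then
\[
E_0=e,\quad E_1=e+y+z,\quad E_2=e+y,\quad E_3=e+z,
\]
with $e,y,z\geqslant0$, so that $x_2=-y$ and $x_3=-z$. Let $P=|\bm k_0+\bm k_1|$. In the center-of-mass frame, the cosines of the angles of phonons $0$ and $2$ to the boost axis are $-(y+z)/P$ and $(y-z)/P$. Let $\varphi$ be their relative azimuth. Two-body phase space gives
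\begin{equation}
d\Phi=\frac{de\,dy\,dz}{256\pi^5}\,d\nu,\qquad d\nu=dP\,\frac{d\varphi}{2\pi}.
\end{equation}
Write $s_2=-ts_1$, where $1-2t$ is the cosine of the center-of-mass scattering angle, and define
\[
\hat Q=Q/s_1^2=x_1^2t(1-t)-y^2(1-t)-z^2t .
\]
The spherical law of cosines gives
\[
|\partial t/\partial\varphi|=P^{-1}[\hat Q-s_1t(1-t)]^{1/2}.
\]
Since $s_1=x_1^2-P^2$ and $h=s_1t(1-t)/\hat Q$, it follows that
\begin{equation}
d\nu=\frac{ds_1ds_2}{2\pi\sqrt{Q-R}}
=\frac{dh}{2\sqrt{1-h}}\;\frac{\hat Q^{1/2}dt}{\pi t(1-t)}.\label{eq:meas}
\end{equation}
This is the factorization used in the main text.

For a homogeneous polynomial $F$ of degree $j$ in the $s_i$, let $[F]$ denote its $t$ integral in \eqn{eq:meas} at $h=1$. Then
\begin{equation}
\int F\,d\nu=h_j[F],\quad h_j=\frac{4^jj!^2}{(2j+1)!},\quad [RF]=[QF].
\end{equation}
The last identity holds because $R=Q$ at $h=1$. Inserting \eqn{eq:M}, the angular integral $W=\int(n\mathcal M)^2Q\,\Omega^{-1}d\nu$ becomes
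\begin{align}
W={}&\Omega^{-1}\big(h_6[RN^2]-2\lambda h_5[RNL]+\lambda^2h_4[RL^2]\big)\nonumber\\
&+2(Bh_4-Ah_3)[RN]-2\lambda(Bh_3-Ah_2)[RL]\nonumber\\
&+(B^2h_2-2ABh_1+A^2)\,\Omega[R].\label{eq:W}
\end{align}
Equation~(\ref{eq:C4}) now gives \eqn{eq:C4k}, with
\begin{equation}
J=\frac{\avg W}{512},\quad
\avg F=\!\int\!de\,dy\,dz\,f_0f_1(1+f_2)(1+f_3)F,\label{eq:Jdef}
\end{equation}
where the thermal integral is taken at $T=1$.

It remains to find the six brackets. They are homogeneous in the energies, so we set $e=1$ and define
\[
p=\omega_1\omega_2+\omega_2\omega_3+\omega_3\omega_1,\qquad q=\omega_1\omega_2\omega_3=\Omega .
\]
Each $\omega_i$ solves $\omega^3+\omega^2+p\omega-q=0$.

The first form of \eqn{eq:meas} is symmetric in the three channels. Hence $|\bm k_0+\bm k_i|$ is uniformly distributed on $[E_i-1,E_i+1]$, with total weight $2$. Equivalently, $s_i=4v(\omega_i+1-v)$ with $v$ uniform on $[0,1]$. A beta integral gives
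\begin{equation}
[s_i^j]=2\sum_{l=0}^j\binom{2j+1}{l}\omega_i^l.\label{eq:mom}
\end{equation}
Newton's identities read $\sum s_i^3=3R$, $\sum s_i^4=8N^2$, $\sum s_i^5=10RN$, and $\sum s_i^7=28RN^2$. They determine $[R]$, $[N^2]$, $[RN]$, and $[RN^2]$ from \eqn{eq:mom}.

Next, the azimuthal average of $s_2-s_3$ is $s_1(z^2-y^2)/P^2$. Integrating over $P$,
\[
[s_1^2(s_2-s_3)]=14(\omega_2-\omega_3)(5\omega_1^2+4\omega_1+1).
\]
We combine this with $[s_1R]=[s_1Q]$ and
\[
2s_1Q=2x_1^2R-(x_2^2+x_3^2)s_1^3+(x_3^2-x_2^2)s_1^2(s_2-s_3),
\]
to obtain
\begin{equation}
[s_iR]=24\omega_i^2+(252q+168p-36)\omega_i+84q+72p-20 .
\end{equation}
This gives $[RL]=\sum x_i^2[s_iR]$.

Both $Q$ and $L^2=-\sum_{\rm cyc}(x_2^2-x_3^2)^2s_2s_3$ are linear combinations of the products $s_is_j$. Products of such combinations reduce to known moments through
\[
(s_2s_3)^2=2s_1R-s_1^4+4N^2,\qquad (s_1s_2)(s_1s_3)=s_1R .
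\]
This gives $[RL^2]=[QL^2]$, and also
\[
[R^2]=[Q^2]=3432q^2+4290pq+1430(p^2-q)-910p+140 .
\]
Finally, repeated use of $s_i^3=2Ns_i+R$ yields
\[
4[RNL]=\sum(x_i^2-\tfrac\sigma2)[s_i^6]-4[RN^2]+\tfrac\sigma2[R^2].
\]
With $r=143p^3-234p^2+105p-14$, the results are
\begin{align}
[R]={}&70q+42p-12,\nonumber\\
[RN]={}&-462pq-330p^2+297q+275p-50,\nonumber\\
[RL]={}&756q^2+84pq-264p^2+108q+220p-40,\nonumber\\
[RN^2]={}&\tfrac q2(6435p^2-4290q-12870p+3705)+\tfrac{35}2r,\nonumber\\
[RNL]={}&q(-5148pq-1287p^2+1716q-1716p\nonumber\\
&\quad+819)+13r,\nonumber\\
[RL^2]={}&q(8316q^2-3036pq-3894p^2+2508q\nonumber\\
&\quad+1100p+190)+10r.\label{eq:six}
\end{align}
As a check, at $y=z=0$ (where $p=-1$, $q=1$) the $t$ integrals are beta functions. They give $16$, $104$, $256$, $680$, $1664$, and $4096$, in agreement with \eqn{eq:six}. At $y=z=1$ (where $p=-8$, $q=12$), direct integration likewise confirms $[RL]=83400$, $[RNL]=4206150$, and $[RL^2]=14244300$.

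For the UFG, $\lambda=4/3$, $A=64/9$, and $B=200/9$, so that
\begin{multline}
\frac W{512}=\frac{190}{243}q^2+\frac{2482}{2835}pq+\frac37p^2-\frac{1382}{2835}q\\
-\frac{14}{27}p+\frac{257}{2079}+\frac{61}{81081}\frac rq.\label{eq:WU}
\end{multline}

\section{Thermal integration}

We restore powers of $e$ so that each term of $W$ has degree $11$, using
\begin{align*}
q&=(e+y)(e+z)(e+y+z),\\
p&=yz-(e+y+z)^2 .
\end{align*}
Expanding the four Bose factors in geometric series gives
\begin{equation}
\avg{e^ay^bz^d}=\sum_{l\geqslant2}\sum_{i,j=1}^{l-1}
\frac{a!\,b!\,d!\,\min(i,j,l-i,l-j)}{l^{a+1}\,i^{b+1}j^{d+1}}.\label{eq:series}
\end{equation}
Only $a\geqslant5$ occurs, and the terms fall off at least as fast as $l^{-6}$. Table~\ref{tab} lists the sums for the six polynomial terms.

\begin{table}[b]
\caption{Thermal moments from \eqn{eq:series}.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lrr}
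$F$ & $l=2$ term & $\avg F$\\ \hline
$e^5q^2$ & $53575.3$ & $55367$\\
$e^6pq$ & $-48164.1$ & $-49640$\\
$e^7p^2$ & $43922.8$ & $45186$\\
$e^8q$ & $19628.4$ & $20060$\\
$e^9p$ & $-18604.7$ & $-19002$\\
$e^{11}$ & $9745.3$ & $9924$
\end{tabular}
\end{ruledtabular}
\end{table}

For the one nonpolynomial term, put $X=q+ep=yz(2e+y+z)$ and $G=143p^2-234e^2p+105e^4$. Then
\begin{equation}
\frac{e^8r}q=-e^7G+\mathcal R,\qquad \mathcal R=\frac{e^7(GX-14e^7)}q .
\end{equation}
Absorb $-e^7G$ into the polynomial part of \eqn{eq:WU}. That part then contributes $11059.9$, $399.1$, $39.3$, and $6.9$ to $J$ for $l=2,3,4,5$. All higher $l$ add $2.7$, for a total of $11508$.

The $l=2$ term of $\avg{\mathcal R}$ has the weight $\exp(-x_1)$. Introduce $v=(y+z)/x_1$, $\delta=|y-z|/x_1$, and $V=1+2v+\delta^2$. Integrating over $x_1$ leaves
\begin{equation}
\frac{13!}{2048}\int_0^1\!dv\,\frac{(1-v)^7}{1+v}\int_0^v\!d\delta\,
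\frac{\hat G\,(v^2-\delta^2)-7(1-v)^7}{1-\delta^2},
\end{equation}
where $\hat G=143V^2+234V(1-v)^2+105(1-v)^4$. Write $(1+v)^{-1}=(1-v)\sum v^{2j}$ and expand $(1-\delta^2)^{-1}$. The two parts of the integrand become positive series of beta integrals, with sums $0.2404$ and $0.0264$. The $l=2$ term is therefore $6.51\times10^5$.

For $l\geqslant3$ we use $e|p|\leqslant q$ and $e^3\leqslant q$, which imply
\[
-14e^{11}\leqslant\mathcal R\leqslant e^6X(143|p|+339e^2).
\]
By \eqn{eq:series}, these terms add between $-0.03\times10^5$ and $0.42\times10^5$. Hence $\avg{\mathcal R}=6.71(23)\times10^5$ and $\avg{e^8r/q}=-1.1279(23)\times10^7$. Altogether,
\begin{equation}
J=11508+\tfrac{61}{81081}\avg{\mathcal R}=1.201(2)\times10^4 .
\end{equation}
Inserting the same seven moments into Eqs.~(\ref{eq:W}) and (\ref{eq:six}) for general $\lambda$ and $B$ gives \eqn{eq:Jgen}.

The three-phonon integral is
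\[
I=\int_0^\infty\!dk_1dk_2\,(k_1k_2k)^4f_1f_2(1+f_k),\qquad k=k_1+k_2 .
\]
At fixed $k>0$, extend $k_1$ to the whole real line. The Bose weight equals $[8\sinh\frac{k_1}2\sinh\frac{k_2}2\sinh\frac k2]^{-1}$. Each of the two added regions therefore contributes $-I$, and the extended integral equals $-I$. Using $f_1f_2=f_k(1+f_1+f_2)$, the integral over $k_1$ is elementary, and
\begin{multline}
I=\int_0^\infty\!dk\,k^4f_k(1+f_k)\\
\times\Big[1920\,\zeta(6)k^3+80640\,\zeta(8)k-\frac{k^9}{630}\Big].
\end{multline}
With $\int_0^\infty k^jf_k(1+f_k)\,dk=j!\,\zeta(j)$, this is \eqn{eq:I}.

\section{Discussion of systematic errors}

The following estimates are made at fixed $\gamma\neq0$ as $T\to0$.

\emph{Components outside the collinear equilibrium.} At thermal momenta these relax at the fast rate, so they contribute $O(T^{-1})$ to $\eta$ for $\gamma>0$ and $O(T^{-3})$ for $\gamma<0$. Hard phonons are exponentially rare. Soft phonons with damping rate $\Gamma_k$ contribute a term of order $T\int k^2dk/\Gamma_k$. For $k\ll T$, one has $\Gamma_k\propto kT^4$ if $\gamma>0$ and $\Gamma_k\propto k^3T^4$ if $\gamma<0$~\cite{KCS17}. The first case gives $O(T^{-1})$. The second gives $O(T^{-3}|\ln T|)$, because the logarithm is cut off at the latest where phonons become hydrodynamic sound, at a momentum that scales as a power of $T$. Both are negligible compared with $T^{-5}$.

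\emph{Other collisions.} For the trial function, a nearly collinear collision with angles $\theta$ has $\Delta^2=O(T^2\theta^4)$. Four-phonon collisions at $\theta\sim T$, whose rate is of order $T^7$, therefore add $O(T^{11})$ to $1/\tau$. Five-phonon collisions, whose rate is of order $T^9$~\cite{CT}, add $O(T^{13})$. For $\gamma>0$ an exchanged phonon can be on shell. The pole then describes two successive three-phonon collisions, which are already counted in $C_3$. This separation is controlled because the phonon width, of order $T^5$, is small compared with the dispersive energy $\gamma T^3$.

\emph{Corrections to the effective theory.} Higher-derivative vertices and loops are suppressed by powers of $T/c^2$. Broken pairs are exponentially rare. They scatter from phonons at a rate that is a power of $T$, so their share of the viscosity is exponentially small.

\emph{Range of validity.} The dominant collisions have a total energy of about $14T$. This must be small compared with $c^2\approx0.25\,\eF$, which gives the condition $T\ll0.02\,\eF$. The sample must also be larger than $c\tau$; otherwise the phonons are ballistic~\cite{MMT}. We have not computed the coefficient of the $1/|\ln T|$ correction for $\gamma<0$, and we have not treated $\gamma=0$.

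\end{document}
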